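# The vibrational spectrum of vitreous silica: a gap theorem and explicit subspaces for recursive orthogonal splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vibrational bands of a glass are usually assigned by diagonalizing a few small samples. The most complete assignment for vitreous silica, the recursive orthogonal splitting analysis (ROSA) of Shcheblanov and Lemaître, uses six orthogonal subspaces whose spectral separation is a numerical observation. Here we prove the principal separation for corner-sharing networks of arbitrary size and topology, in the presence of angular disorder and non-central forces. Under an explicit inequality on force constants and angles, the spectrum of an $N$-atom network has a size-independent gap with exactly $2N/3$ modes above it. For silica-like parameters, the inequality holds whenever all Si–O–Si angles are at least $120^\circ$. We bound the leakage of the antisymmetric stretches across the gap in closed form, and construct dressed subspaces whose leakage decreases exponentially with the range of their generators. We also identify the four bond-stretch subspaces explicitly. Those of the high-frequency doublet are the ring and gradient currents of a resistor network, and have dimensions $N/3\pm1$. No finite-range force field separates their spectra in a large homogeneous network, whereas a Coulomb-type interaction can. Finally, we show that a large low-frequency excess over the Debye law lies mostly in the subspace that contains no $E$ bending.

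## I. Introduction

Raman, infrared and neutron spectra inform us about the structure of a solid only if their bands can be attributed to definite atomic motions. In a crystal, Bloch's theorem reduces this task to one unit cell, and the answer holds for samples of any size. In a glass, assignments come from a few computer models, and it is rarely known which conclusions carry over to other or larger networks.

Vitreous silica is the most studied example. Its vibrational density of states (VDOS) has two low-frequency humps, a peak near 800 cm⁻¹ preceded by a shoulder, and a detached doublet. Bell and Dean [2] analyzed these features through the directions of oxygen motion. Later authors projected the eigenmodes on the symmetry coordinates of individual tetrahedra [3–5].

Shcheblanov and Lemaître [1] replaced these overcomplete projections by a decomposition into six orthogonal subspaces. On eight first-principles samples of 648 atoms, they found that each subspace dominates one spectral feature. Orthogonality holds by construction, but the weakness of the couplings is read from the computed spectra. Several subspaces are known only as orthogonal complements, with dimensions obtained by constraint counting.

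Results valid for every topology have been obtained for simpler models. Weaire and Thorpe [6] proved that an electronic gap survives topological disorder. Sen, Thorpe and Galeener [7–9] derived the vibrational band limits of AX₂ networks with central forces and a single bridging angle. Real silica has a broad distribution of angles, and its bending forces couple the stretching coordinates to the rest of the spectrum.

Here we connect these two approaches. Our main result is a gap theorem for the ROSA antisymmetric-stretch subspace that allows disordered angles, distorted tetrahedra and non-central forces. It gives the exact number of doublet modes and leads to bounds on hybridization that are independent of $N$. We then examine the finer levels of the hierarchy, making the bond-stretch subspaces explicit and determining how far their interpretation can be taken. All results are analytical; quoted numbers are evaluations of closed formulas.

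Section II sets up the vibrational problem, and Section III specifies the force fields. Section IV treats in turn the gap, the bond-stretch subspace and the no-stretch subspace. The longer derivations are in the appendices.

## II. Vibrational spectrum, network geometry, and local modes

### A. Vibrational problem and restricted spectra

The dynamical matrix $\mathcal D$ is positive semidefinite and acts on mass-weighted displacements $\mathbf e$. We write $\lambda=\omega^2$ for its eigenvalues.

The *restricted spectrum* of a subspace with orthogonal projector $\mathcal P$ is the spectrum of $\mathcal{PDP}$ on that subspace. Its end points are the extrema of the Rayleigh quotient $\mathbf e\cdot\mathcal D\mathbf e/\|\mathbf e\|^2$ over the subspace. The *partial VDOS* weights each normalized eigenmode of $\mathcal D$ by $\|\mathcal P\mathbf e\|^2$.

### B. Network geometry and bond stretches

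We consider a finite connected network of $n=N/3$ silicon atoms and $2n$ oxygen atoms, for instance in a periodic box. Each silicon has four oxygen neighbors, each oxygen has two silicon neighbors, and two tetrahedra share at most one oxygen. Ring statistics and dihedral angles are arbitrary.

Oxygen $j$ bridges silicon atoms $i$ and $k$. The unit vector from $i$ to $j$ is $\hat n_{ij}$, and the bridging angle $\theta_j\in[90^\circ,180^\circ)$ satisfies $\cos\theta_j=\hat n_{ij}\cdot\hat n_{kj}$. We take the oxygen mass as unit and set

$$
\mu=\frac{m_{\rm O}}{m_{\rm Si}},\qquad a=\frac{4\mu}{3},\qquad w_j=1-\cos\theta_j,\qquad v_j=1+\cos\theta_j,\qquad r_j=w_j+a .
$$

The bond vector $\mathbf A^{(ij)}$ has components $\hat n_{ij}$ on $j$ and $-\sqrt\mu\,\hat n_{ij}$ on $i$. These vectors are the columns of a matrix $\mathcal A$, and $\delta=\mathcal A^\intercal\mathbf e$ lists the bond elongations. The matrix is injective because the two bonds at an oxygen are not parallel. Our normalization agrees with that of Ref. [1], up to a common factor, when bond lengths are equal.

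For a bond field $\alpha=\{\alpha_{ij}\}$, let $\alpha_i$ be its four values around silicon $i$. Let $C_i$ be the $4\times4$ matrix with entries $\mu\,\hat n_{ij}\cdot\hat n_{il}$. Direct multiplication gives

$$
(\mathcal A^\intercal\mathcal A\alpha)_{ij}=\alpha_{ij}+\cos\theta_j\,\alpha_{kj}+(C_i\alpha_i)_j . \tag{1}
$$

We call $\alpha$ *antisymmetric* if $\alpha_{kj}=-\alpha_{ij}$ at every bridge, and *symmetric* if $\alpha_{kj}=\alpha_{ij}$. In both cases Eq. (1) separates into tetrahedra:

$$
(\mathcal A^\intercal\mathcal A\alpha)_i=
\begin{cases}(W_i+C_i)\,\alpha_i,&\alpha\text{ antisymmetric},\\ (V_i+C_i)\,\alpha_i,&\alpha\text{ symmetric}.\end{cases} \tag{2}
$$

Here $W_i$ and $V_i$ are diagonal, with the entries $w_j$ and $v_j$ of the four adjacent bridges.

### C. Tetrahedral modes and ROSA subspaces

Let $\Pi$ be the $4\times4$ matrix with all entries $1/4$, which projects on isotropic stretches. A regular tetrahedron has $C_i=a(1-\Pi)$. We measure distortions by

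$$
\epsilon=\max_i\|C_i-a(1-\Pi)\| .
$$

A row-sum estimate gives $\epsilon\le3\mu\,\delta\varphi$, where $\delta\varphi$ is the largest deviation of an O–Si–O angle from its ideal value, in radians.

Following Ref. [1], the bond-stretch subspace is $\mathbf E_{\rm bs}=\operatorname{Im}\mathcal A$, and the no-stretch subspace is $\mathbf E_{\rm ns}=\operatorname{Ker}\mathcal A^\intercal$. Antisymmetric bond fields generate $\mathbf E_{\rm as}\subset\mathbf E_{\rm bs}$. Fields with $\Pi\alpha_i=0$ for all $i$ generate the deviatoric subspace $\mathbf E_{\rm dev}$.

After orienting each bridge from $i$ to $k$, a basis of $\mathbf E_{\rm as}$ is given by the $2n$ vectors

$$
\mathbf a_j=\mathbf A^{(ij)}-\mathbf A^{(kj)} .
$$

They form the columns of $\mathcal A_{\rm as}$.

Bending is described by the components $t_{ij}$ of the relative displacements $u_j-u_i$ that are perpendicular to $\hat n_{ij}$. For a regular tetrahedron, the field $t_i=\{t_{ij}\}$ is the orthogonal sum of a rotation, an $E$ part $t_i^E$ and an $F_2^{\rm b}$ part $t_i^F$ (Appendix A).

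## III. Silica models and state-of-the-art band limits

### A. Force fields

We write the dynamical matrix as

$$
\mathcal D=\mathcal D_{\rm s}+\mathcal D_{\rm c}+\mathcal D_{\rm r}. \tag{3}
$$

The stretching term has an isotropic stiffness $k_A>0$ and a deviatoric stiffness $k_S>0$:

$$
\mathbf e\cdot\mathcal D_{\rm s}\mathbf e=\sum_i\delta_i\cdot F\delta_i,\qquad F=k_A\Pi+k_S(1-\Pi).
$$

The second term is $\mathcal D_{\rm c}=\mathcal A_{\rm as}\mathcal V\mathcal A_{\rm as}^\intercal$, where $\mathcal V$ is any positive semidefinite matrix, with no restriction on range or strength. The remainder $\mathcal D_{\rm r}$ is an arbitrary symmetric matrix, with spectrum in an interval $[b_-,b_+]$.

Every dynamical matrix can be written in this way. The decomposition is useful when $b_+-b_-$ is small compared with the stretching eigenvalues. We illustrate it with two examples, both with regular tetrahedra and $\mathcal D_{\rm c}=0$. Their bounds are derived in Appendix A.

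*Valence model.* The remainder is tetrahedral bending:

$$
\mathbf e\cdot\mathcal D_{\rm r}\mathbf e=\sum_i\left(\beta_E|t_i^E|^2+\beta_F|t_i^F|^2\right),\qquad b_-=0,\qquad b_+=2\max\{\beta_E,(1+a)\beta_F\}. \tag{4}
$$

For numerical illustrations we use

$$
\mu=4/7,\qquad k_A=1.8\,k_S,\qquad \beta_E=0.3\,k_S,\qquad \beta_F=0.2\,k_S, \tag{5}
$$

with $\sqrt{k_S}$ corresponding to 660 cm⁻¹. These values are representative and have not been fitted. They amount to a diagonal Si–O constant of about 490 N/m and an angular constant of about 41 N/m.

*Spring model.* Unstressed springs $k$ lie on the Si–O bonds, and springs $k'$ on the O–O edges of the tetrahedra. Then $k_S=k$, $k_A=k+4k'$, $b_-=0$ and $b_+=4k'$. Mizuno *et al.* [10] use $k=35.8$ and $k'=4.55$ eV/Å².

### B. Known band limits

The Sen–Thorpe model is the case $k_A=k_S=k$, $\epsilon=0$ and $\mathcal D_{\rm c}=\mathcal D_{\rm r}=0$, with a single angle $\theta$. When $\cos\theta<-2\mu/3$, its non-zero spectrum lies in the two disjoint intervals $k[v,v+a]$ and $k[w,w+a]$ [7–9]. The solution uses the uniformity of the angle to reduce the problem to the connectivity matrix. This reduction is lost for Eq. (3), and we use a variational argument in its place.

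## IV. Hierarchical analysis for arbitrary networks

### A. First splitting: antisymmetric stretches

ROSA begins by separating $\mathbf E_{\rm ns}$ from $\mathbf E_{\rm bs}$, whose restricted spectra overlap in the samples of Ref. [1]. We begin by separating $\mathbf E_{\rm as}$ from its complement in the full space, which we denote $\mathbf E_{\rm low}$. A vector belongs to $\mathbf E_{\rm low}$ when $\mathbf a_j\cdot\mathbf e=\delta_{ij}-\delta_{kj}=0$ for all $j$.

Thus $\mathbf E_{\rm as}$ is defined by antisymmetric coefficients, and $\mathbf E_{\rm low}$ by symmetric elongations. This allows Eq. (2) to be applied to both.

#### 1. The spectral gap

Suppose that all $\theta_j\ge\theta_0$. Set

$$
w_0=1-\cos\theta_0-\epsilon,\qquad v_0=1+\cos\theta_0+\epsilon,
$$

and assume $w_0>0$.

First take $\mathbf e=\mathcal A\alpha\in\mathbf E_{\rm as}$, and write $G_i=W_i+C_i$. By Eq. (2),

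$$
\delta_i=G_i\alpha_i,\qquad \|\mathbf e\|^2=\sum_i\alpha_i\cdot G_i\alpha_i .
$$

We have $G_i\ge G_0\equiv w_0+a(1-\Pi)>0$. The matrices $F$ and $G_0$ commute, and the smallest eigenvalue of their product is $\kappa=\min\{k_Aw_0,\,k_S(w_0+a)\}$. Hence $F\ge\kappa G_0^{-1}\ge\kappa G_i^{-1}$, and

$$
\mathbf e\cdot\mathcal D_{\rm s}\mathbf e=\sum_i\alpha_i\cdot G_iFG_i\alpha_i\ge\kappa\|\mathbf e\|^2 .
$$

Since $\mathcal D_{\rm c}\ge0$, the Rayleigh quotient of $\mathcal D$ on $\mathbf E_{\rm as}$ is at least

$$
\lambda_+=\min\{k_Aw_0,\;k_S(w_0+a)\}+b_- . \tag{6}
$$

Next take $\mathbf e\in\mathbf E_{\rm low}$ with $\delta\ne0$. Let $p=\sum_i|\Pi\delta_i|^2/\|\delta\|^2$ be the isotropic fraction of its elongations. Because $\delta$ is symmetric, Eq. (2) gives

$$
\|\mathcal A\delta\|^2=\sum_i\delta_i\cdot(V_i+C_i)\delta_i\le[v_0+a(1-p)]\,\|\delta\|^2 .
$$

We also have $\|\delta\|^2=\mathbf e\cdot\mathcal A\delta\le\|\mathbf e\|\,\|\mathcal A\delta\|$. Together these yield

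$$
\|\delta\|^2\le[v_0+a(1-p)]\,\|\mathbf e\|^2 .
$$

The stretching form equals $[k_S+(k_A-k_S)p]\,\|\delta\|^2$, and $\mathcal D_{\rm c}$ vanishes on $\mathbf E_{\rm low}$. The Rayleigh quotient on $\mathbf E_{\rm low}$ is therefore at most

$$
\lambda_-=\max_{0\le p\le1}\,[k_S+(k_A-k_S)p]\,[v_0+a(1-p)]+b_+ . \tag{7}
$$

This bound also holds when $\delta=0$.

By the min–max principle, $\mathcal D$ has at least $2n$ eigenvalues $\ge\lambda_+$ and at least $7n$ eigenvalues $\le\lambda_-$. If $\lambda_-<\lambda_+$, these exhaust the spectrum. We then call the upper $2n$ modes the *doublet* and denote their spectral projector by $\mathcal Q$.

To compare $\mathcal Q$ with the projector $\mathcal P$ on $\mathbf E_{\rm as}$, we use a short form of the Davis–Kahan argument [11]. Choose $\lambda_0\in(\lambda_-,\lambda_+)$, and set $\mathcal H=\mathcal D-\lambda_0$ and $\mathcal J=2\mathcal P-1$. The two bounds above give

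$$
\mathcal{JH}+\mathcal{HJ}=2\,\mathcal{PHP}-2\,(1-\mathcal P)\mathcal H(1-\mathcal P)>0 .
$$

Let $\mathbf x\in\operatorname{Im}\mathcal Q$ be an eigenvector of $\mathcal{QJQ}$ with eigenvalue $\tau$. Since $\mathcal H\mathbf x\in\operatorname{Im}\mathcal Q$, the last inequality gives $2\tau\,\mathbf x\cdot\mathcal H\mathbf x>0$, so $\tau>0$. Thus $\mathcal{QPQ}>1/2$ on $\operatorname{Im}\mathcal Q$. The operator $\mathcal{PQP}$ has the same non-zero eigenvalues, and the two projectors have equal rank, so $\mathcal{PQP}>1/2$ on $\mathbf E_{\rm as}$. We have proved the following.

**Theorem 1 (gap).** *The restricted spectrum of $\mathbf E_{\rm as}$ is bounded below by $\lambda_+$, and that of $\mathbf E_{\rm low}$ is bounded above by $\lambda_-$. If $\lambda_-<\lambda_+$, then for every size and topology:*

- *$\mathcal D$ has no eigenvalue in $(\lambda_-,\lambda_+)$;*
- *exactly $2N/3$ eigenvalues lie above this gap;*
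- *every non-zero vector of the doublet has more than half its weight in $\mathbf E_{\rm as}$, and conversely.*

The samples of Ref. [1] have angles $\gtrsim120^\circ$, so we take $\theta_0=120^\circ$ and $\mu=4/7$.

For the valence model (5), $\lambda_+=(95/42)k_S\simeq2.262\,k_S$ and $\lambda_-\le(1.2871+0.7048)k_S<1.992\,k_S$. No such network has a mode between **932 and 992 cm⁻¹**. At fixed $b_\pm$, distortions reduce the gap by at most $2.8\,\epsilon k_S$, so it stays open for $\epsilon\le0.09$.

For the spring constants of Ref. [10], $\lambda_-\simeq1.770\,k$ and $\lambda_+\simeq2.262\,k$. The interval from 1040 to 1170 cm⁻¹ is empty.

The bounds reduce to the inner Sen–Thorpe edges in the case of Sec. III B. They are also attained in some models with unequal stiffnesses. For a uniform angle, $\epsilon=0$ and $\mathcal D=\mathcal D_{\rm s}$, Eq. (2) shows that antisymmetric and symmetric deviatoric fields are eigenmodes, with eigenvalues $k_S(w_0+a)$ and $k_S(v_0+a)$. These equal $\lambda_+$ and $\lambda_-$ whenever $1+a/w_0\le k_A/k_S\le1+a/(v_0+a)$.

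#### 2. Leakage across the gap

The weight one half in Theorem 1 is a worst case over all vectors. The individual stretches $\mathbf a_j$ obey much stronger bounds. Define

$$
\operatorname{leak}(\mathbf e)=\frac{\|(1-\mathcal Q)\mathbf e\|^2}{\|\mathbf e\|^2}.
$$

From here on, tetrahedra are regular unless stated otherwise.

For antisymmetric $\alpha$, Eq. (2) gives

$$
F\delta_i=k_S(W_i+a)\,\alpha_i+\Pi\,\operatorname{diag}(\Delta_j)\,\alpha_i,\qquad \Delta_j=k_Aw_j-k_Sr_j . \tag{8}
$$

The first term is again antisymmetric, whatever the angular disorder. Stretching forces therefore lead out of $\mathbf E_{\rm as}$ only through $\Delta_j$, in which the stiffness contrast and the recoil of silicon partly cancel.

In the valence model, the spectral distribution of $\mathbf a_j$ has a mean $\bar\lambda_j$ and a variance $\sigma_j^2$ that depend on the network only through $\theta_j$. Appendix A gives

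$$
\bar\lambda_j=k_Sr_j+\frac{w_jc_{\rm O}+\mu c_{\rm Si}}{w_j+\mu},\qquad
\sigma_j^2=\frac{w_j\mu\,(c_{\rm O}-c_{\rm Si})^2}{(w_j+\mu)^2}+\frac{Z_j}{w_j+\mu}, \tag{9}
$$

where $\bar\beta=\beta_E/4+3\beta_F/8$, $c_{\rm O}=\Delta_j/4+\bar\beta v_j$, $c_{\rm Si}=2a\beta_F$, and

$$
Z_j=\tfrac{3}{16}\Delta_j^2+\tfrac32a^2\beta_F^2+\left(\tfrac14\beta_E^2+\tfrac38\beta_F^2-\bar\beta^2+\mu\beta_F^2\right)\sin^2\theta_j . \tag{10}
$$

All leaked weight lies at or below $\lambda_-$, while $\bar\lambda_j\ge\lambda_+$. Cantelli's inequality then gives

$$
\operatorname{leak}(\mathbf a_j)\le\frac{\sigma_j^2}{\sigma_j^2+(\bar\lambda_j-\lambda_-)^2}. \tag{11}
$$

This also controls the partial VDOS. Keeping only oxygen components shows that $\mathcal A_{\rm as}^\intercal\mathcal A_{\rm as}\ge\operatorname{diag}(2w_j)$, so $\mathcal P\le\sum_j\mathbf a_j\mathbf a_j^\intercal/2w_j$. Since $\|\mathbf a_j\|^2=2(w_j+\mu)$, the fraction of the partial VDOS of $\mathbf E_{\rm as}$ that falls outside the doublet satisfies

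$$
\frac{\operatorname{tr}[\mathcal P(1-\mathcal Q)]}{2n}\le\frac1{2n}\sum_j\left(1+\frac{\mu}{w_j}\right)\operatorname{leak}(\mathbf a_j). \tag{12}
$$

By Eqs. (9)–(11), the right-hand side is bounded in terms of the distribution of bridging angles alone.

#### 3. Dressed stretches

With the gap established, standard Chebyshev filtering [12] improves the ROSA subspace at a guaranteed rate. Let $T_m$ be the Chebyshev polynomial of degree $m$, and set

$$
p_m(\lambda)=T_m(2\lambda/\lambda_--1).
$$

We have $p_m^2\le1$ on $[0,\lambda_-]$, and $p_m^2$ is non-decreasing and convex above $\lambda_-$. In the valence model, the dressed stretch $p_m(\mathcal D)\mathbf a_j$ is supported within $m$ shells of tetrahedra around bridge $j$.

The filter never increases the weight below the gap, and it multiplies the weight above the gap by at least $p_m(\lambda_+)^2$. For $\mathbf a_j$, this factor is at least $p_m(\bar\lambda_j)^2$. This follows from Jensen's inequality, since the part of the distribution above the gap has mean at least $\bar\lambda_j$. Combining these facts with Theorem 1 and Eq. (11) gives the following.

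**Theorem 2 (leakage).** *If $\lambda_-<\lambda_+$, the dressed subspace $p_m(\mathcal D)\mathbf E_{\rm as}$ has dimension $2N/3$. Each of its non-zero vectors has leakage less than $1/[1+p_m(\lambda_+)^2]$. In the valence model, its generators satisfy*

$$
\operatorname{leak}\big(p_m(\mathcal D)\mathbf a_j\big)\le\frac{\sigma_j^2}{\sigma_j^2+(\bar\lambda_j-\lambda_-)^2\,p_m(\bar\lambda_j)^2}. \tag{13}
$$

For the parameters (5) and $\theta_0=120^\circ$, we have $2\lambda_+/\lambda_--1>5/4$. Since $T_m(5/4)=(2^m+2^{-m})/2$, the worst-case leakage is below $4^{1-m}$. Table I evaluates Eq. (13).

**Table I.** Moments and upper bounds on the leakage for the parameters (5). They hold in any network of regular tetrahedra with all bridging angles at least $120^\circ$. The column $m=0$ refers to the original ROSA generators.

| $\theta_j$ | $\bar\lambda_j/k_S$ | $\sigma_j^2/k_S^2$ | $m=0$ | $m=1$ | $m=2$ |
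|---|---|---|---|---|---|
| $120^\circ$ | 2.480 | 0.0508 | 17.7% | 8.8% | 1.8% |
| $144^\circ$ | 2.796 | 0.0591 | 8.4% | 2.8% | 0.30% |
| $\to180^\circ$ | 2.993 | 0.0663 | 6.3% | 1.7% | 0.14% |

### B. The bond-stretch subspace

ROSA divides $\mathbf E_{\rm bs}$ into the four subspaces of Table II. To describe them, we regard the silicon atoms as the vertices of a graph and the bridges as its edges. For a function $\phi$ on the vertices, define

$$
(d\phi)_j=\phi_i-\phi_k,\qquad (s\phi)_j=\phi_i+\phi_k .
$$

We also write $R=\operatorname{diag}(r_j)$.

**Table II.** The four bond-stretch subspaces, each of which is assigned dimension $N/3$ in Ref. [1]. Here $\chi=1$ if every cycle of the silicon graph is even, and $\chi=0$ otherwise.

| Feature | Definition in ROSA | Explicit form | Dimension |
|---|---|---|---|
| Doublet, lower peak | $\mathbf E_{\rm ring}=\mathbf E_{\rm as}\cap\mathbf E_{\rm dev}$ | $\mathcal A_{\rm as}\operatorname{Ker}d^\intercal$ | $N/3+1$ |
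| Doublet, upper peak | $\mathbf E_{\rm grad}$, its complement in $\mathbf E_{\rm as}$ | $\mathcal A_{\rm as}R^{-1}\operatorname{Im}d$ | $N/3-1$ |
| 800 cm⁻¹ peak | $\mathbf E_{\rm peak}=\mathbf E_{\rm low}\cap\mathbf E_{\rm dev}$ | symmetric coefficients in $\operatorname{Ker}s^\intercal$ | $N/3+\chi$ |
| Shoulder | its complement in $\mathbf E_{\rm low}\cap\mathbf E_{\rm bs}$ | elongations $\delta_{ij}=\delta_{kj}=\phi_i+\phi_k$ | $N/3-\chi$ |

#### 1. The doublet: ring and gradient currents

Write $\mathbf e=\mathcal A_{\rm as}I$ and view $I_j$ as a current along bridge $j$. The isotropic coefficient at silicon $i$ is proportional to the outgoing current $(d^\intercal I)_i$. Hence $\mathbf E_{\rm ring}$ consists of the conserved currents. It is generated by unit currents around the cycles of the network, including those that wind around the box.

Because the graph is connected, $d$ has rank $n-1$, and $\dim\operatorname{Ker}d^\intercal=n+1$. Constraint counting misses one dimension because the outgoing currents always sum to zero. This argument also holds for distorted tetrahedra. In the 648-atom samples of Ref. [1], the two doublet subspaces thus have dimensions 217 and 215.

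To find the complement, we use Eq. (2) in the form

$$
\mathcal A_{\rm as}^\intercal\mathcal A_{\rm as}=2R-\frac a4\,d\,d^\intercal . \tag{14}
$$

If $I'$ is conserved, the scalar product of $\mathcal A_{\rm as}I'$ and $\mathcal A_{\rm as}I$ is $2I'\cdot RI$. It vanishes for all conserved $I'$ exactly when $RI=d\phi$ for some $\phi$. This is Ohm's law with resistances $r_j$, and the splitting is the classical cycle–star decomposition of an electrical network [13].

The upper peak, defined only implicitly in Ref. [1], therefore has local generators. There is one for each tetrahedron: the sum of its four outward antisymmetric stretches, weighted by $1/r_j$.

The projector is equally explicit. Given $\mathbf e$, put $\eta=\mathcal A_{\rm as}^\intercal\mathbf e$. Then

$$
\mathcal P_{\rm ring}\mathbf e=\tfrac12\mathcal A_{\rm as}R^{-1}(\eta-d\phi),\qquad\text{where}\quad d^\intercal R^{-1}d\,\phi=d^\intercal R^{-1}\eta . \tag{15}
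$$

Indeed, this current is conserved, and Eq. (14) shows that the residual is orthogonal to $\mathbf E_{\rm ring}$. A sparse scalar problem with $N/3$ unknowns thus replaces the singular-value decomposition of a product of $3N\times3N$ projectors.

#### 2. The doublet: absence of an internal gap

Consider first a uniform angle and $\mathcal D=\mathcal D_{\rm s}$. By Eq. (2), an antisymmetric coefficient field with isotropic fraction $p$ has Rayleigh quotient

$$
k_Sr+\Delta\,\frac{wp}{w+a(1-p)} .
$$

Ring currents have $p=0$. They form the lower peak only if $\Delta>0$, which at $144^\circ$ requires $k_A/k_S\gtrsim1.42$. Slowly varying gradients have small $p$, so the two restricted spectra approach each other. We now show that this does not depend on the force field.

Let the network wind around a periodic box of length $L$ in the $x$ direction. Let $\xi_j=x_i-x_k$ be measured along bridge $j$. A unit field applied to the resistor network produces voltage drops $h=\xi+df$, where $f$ is chosen so that $d^\intercal R^{-1}h=0$. Their sum along a winding cycle is a non-zero multiple of $L$, so $h\neq0$. Define a length $\ell$ by

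$$
\ell^2=\sum_jh_j^4\Big/\sum_jh_j^2 .
$$

We call a family of networks *homogeneous* if $\ell$ stays bounded as $L$ grows. The periodic replicas of any fixed sample form such a family, since replication leaves $h$ unchanged.

We say that $\mathcal D$ has range $R_0\ge1$ if $\mathbf a_j\cdot\mathcal D\mathbf a_{j'}=0$ for bridges more than $R_0$ steps apart. One step joins two bridges of the same tetrahedron. Appendix B proves the following.

**Theorem 3 (contact).** *For any dynamical matrix of range $R_0$, and $\ell\le L/3$, the intervals spanned by the restricted spectra of $\mathbf E_{\rm ring}$ and $\mathbf E_{\rm grad}$ are at distance at most $C\|\mathcal D\|(\ell/L)^2$. The constant $C$ depends only on $R_0$ and $a$.*

Theorem 1 therefore has no counterpart inside the doublet for bounded, finite-range forces. Related contacts are known for lattice models with a flat band [14,15]. Theorem 3 requires neither a lattice nor a flat band, and the two subspaces need not be invariant.

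The range assumption is necessary. In analogy with spin ice [16], assign charges $\rho=d^\intercal R^{-1}\eta$ to the tetrahedra, and let them interact through the Green's function of the network:

$$
\mathbf e\cdot\mathcal D_{\rm c}\mathbf e=g\,\rho\cdot(d^\intercal R^{-1}d)^+\rho,\qquad g>0 . \tag{16}
$$

The superscript $+$ denotes the pseudoinverse. This term has the form allowed in Theorem 1.

By Eq. (14), the charges vanish on $\mathbf E_{\rm ring}$. On $\mathbf E_{\rm grad}$ the field $\eta$ is a gradient, so Eq. (16) equals $g\,\eta\cdot R^{-1}\eta$. Since $w_j\ge1$, we have $I\cdot RI\le(1+a)\|\mathbf e\|^2/2$. The Cauchy–Schwarz inequality applied to $\|\mathbf e\|^2=I\cdot\eta$ then gives

$$
\mathbf e\cdot\mathcal D_{\rm c}\mathbf e\ge\frac{2g}{1+a}\,\|\mathbf e\|^2\qquad(\mathbf e\in\mathbf E_{\rm grad}).
$$

For large enough $g$, the same two subspaces have restricted spectra separated by a size-independent gap, even when $k_A=k_S$.

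#### 3. The mid-frequency band

For $\mathbf e=\mathcal A\alpha\in\mathbf E_{\rm dev}$, Eq. (1) gives $\delta_{ij}-\delta_{kj}=r_j(\alpha_{ij}-\alpha_{kj})$. Thus $\mathbf E_{\rm peak}$ consists of the symmetric deviatoric fields, as observed in Ref. [1]. Regarded as functions on bridges, these fields form $\operatorname{Ker}s^\intercal$. A solution of $s\phi=0$ alternates in sign along every edge, so $\dim\operatorname{Ker}s=\chi$ and $\dim\mathbf E_{\rm peak}=n+\chi$.

A vector of $\mathbf E_{\rm low}\cap\mathbf E_{\rm bs}$ is determined by its elongations $\delta_j=\delta_{ij}=\delta_{kj}$, which can be chosen freely. Its scalar product with an element $\mathcal A\alpha$ of $\mathbf E_{\rm peak}$ is $2\sum_j\alpha_j\delta_j$. It therefore belongs to the shoulder exactly when $\delta\in(\operatorname{Ker}s^\intercal)^\perp=\operatorname{Im}s$. This completes the proof of Table II.

### C. The no-stretch subspace

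Reference [1] considers two subspaces of $\mathbf E_{\rm ns}$. In $\mathbf E_{{\rm ns},E}$ all $t_i^F$ vanish, and in $\mathbf E_{{\rm ns},F}$ all $t_i^E$ vanish. The first dominates the computed VDOS at low frequency, which is taken there to show that $E$ stiffness governs this range. However, a mode made of nearly rigid tetrahedra may be close to both subspaces.

Let $\mathcal N(\lambda)$ be the number of eigenmodes with eigenvalue at most $\lambda$. Let $\Theta(\lambda)$ be their mean weight *outside* $\mathbf E_{{\rm ns},F}$. Set

$$
k_0=\min\{k_A,k_S,\beta_E\},\qquad c_0=\frac{a}{4(a+4)},
$$

and assume $k_0>0$. Appendix C maps the constraints defining $\mathbf E_{{\rm ns},F}$ onto a diffusion problem on the silicon graph, with the following result.

**Theorem 4 (low frequencies).** *Every connected network of regular tetrahedra satisfies $N\le\dim\mathbf E_{{\rm ns},F}\le N+3$. In the valence model, supplemented by any positive semidefinite interaction,*

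$$
\Theta(\lambda)\le\frac{\lambda}{\Lambda}+\frac{9}{\mathcal N(\lambda)}\operatorname{tr}\exp\left(-\frac{c_0k_0}{\Lambda}\,d^\intercal d\right)\qquad\text{for all }0<\Lambda<\frac{ak_0}{2}. \tag{17}
$$

To interpret this bound, suppose that diffusion on the graph is three-dimensional, in the sense that $\operatorname{tr}\exp(-\tau d^\intercal d)\le1+Kn\tau^{-3/2}$ with $K$ independent of $n$. Measure the excess over the Debye law by

$$
\Gamma=\frac{\mathcal N(\lambda)}{n\,(\lambda/k_0)^{3/2}} .
$$

The choice $\Lambda=\lambda\Gamma^{2/5}$ is admissible for small $\lambda$, because $\mathcal N\le9n$. It gives

$$
\Theta(\lambda)\le\left(1+9Kc_0^{-3/2}\right)\Gamma^{-2/5}+\frac{9}{\mathcal N(\lambda)} . \tag{18}
$$

In large samples, whenever $\Gamma$ diverges, the low-frequency modes lie asymptotically in the subspace with *no* $E$ bending. Simulations of isostatic silica networks find a finite VDOS at zero frequency [10,17]. We do not prove that property; if it holds, Eq. (18) gives $\Theta=O(\omega^{4/5})$ in the large-size limit.

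The constants in Eq. (18) are large, so the conclusion is asymptotic. It holds for every fixed ratio $\beta_E/\beta_F$, and it is compatible with a large weight in $\mathbf E_{{\rm ns},E}$, because the two subspaces are not orthogonal.

## V. Discussion & Conclusion

We have determined several properties of the ROSA hierarchy that follow from local geometry and force constants alone:

- The separation of the doublet is a spectral gap at every system size under the condition $\lambda_-<\lambda_+$. The doublet then contains exactly $2N/3$ modes.
- In the valence model, leakage out of the doublet is bounded through the bridging angles. For the parameters (5), a $144^\circ$ stretch leaks at most 8.4%, and at most 0.30% after two dressing steps.
- All four bond-stretch subspaces have explicit forms and exact dimensions.
- The two doublet subspaces remain in spectral contact for bounded, finite-range forces in large homogeneous networks.
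- A large low-frequency excess lies mostly in the subspace without $E$ bending.

The last two results limit what a partial VDOS can reveal about forces. Ring and gradient currents are split both by a local stiffness contrast and by the Coulomb-type term (16). Identifying them with the two peaks therefore does not decide between these mechanisms. That requires further information, such as the long-wavelength analysis of Sarnthein, Pasquarello and Car [4]. Likewise, a large weight in one bending subspace does not identify the restoring force at low frequency, and does not exclude a description in terms of nearly rigid units.

Theorem 1 is a sufficient criterion for an arbitrary Hessian. We have verified its hypothesis for two model force fields, but not for the first-principles Hessians of Ref. [1], where the remainder in Eq. (3) would have to be evaluated. We also have not derived the shapes of the peaks below the gap, whose assignment still rests on numerical evidence. Since the chemical species enter only through masses, angles and force constants, the same criterion can be applied to any corner-sharing AX₂ glass.

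## Appendix A: Bending modes and spectral moments

### 1. Local decomposition

For a regular tetrahedron, $\sum_j\hat n_j=0$ and $\sum_j\hat n_j\otimes\hat n_j=\tfrac43\mathbf 1$. In its cubic axes, each $\hat n_j$ has components $\pm1/\sqrt3$. Write $P_j=1-\hat n_j\otimes\hat n_j$.

The eight-dimensional space of transverse fields is the orthogonal sum of three parts:

- rotations, $t_j=\Omega\times\hat n_j$;
- $E$ modes, $t_j=Y\hat n_j$, with $Y$ traceless and diagonal in the cubic axes;
- $F_2^{\rm b}$ modes, $t_j=P_jx$, with $x\in\mathbb R^3$.

Since $\sum_jP_j=\tfrac83\mathbf 1$, the projections on the last and first parts are

$$
t_j^F=\tfrac38P_j\sum_lt_l,\qquad t_j^{\rm rot}=\tfrac38\Big(\sum_l\hat n_l\times t_l\Big)\times\hat n_j . \tag{A1}
$$

The diagonal blocks of these two projectors equal $3/8$ on each transverse plane. Those of the $E$ projector therefore equal $1/4$.

### 2. Bounds on the remainder

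Put $o_j=P_ju_j$. The silicon displacement $u_i=\sqrt\mu\,e_i$ contributes only to $t^F$. Hence $t^E=o^E$, and

$$
|t^F|^2\le\left(|o^F|+\sqrt{2a}\,|e_i|\right)^2\le2(1+a)\left(\tfrac12|o^F|^2+|e_i|^2\right).
$$

The bending form of one tetrahedron is thus at most $b_+\big(|e_i|^2+\tfrac12\sum_j|u_j|^2\big)$. Each oxygen belongs to two tetrahedra, so summation gives the bound in Eq. (4).

For the spring model, unit springs on the edges of a regular tetrahedron have the non-zero eigenvalues 4 (breathing), 2 (threefold) and 1 (twofold) [18]. The squared breathing amplitude is $|\Pi\delta_i|^2$, which adds $4k'$ to $k_A$. The other terms are non-negative and at most $2k'\sum_j|u_j|^2$ per tetrahedron. Summation gives $b_+=4k'$.

### 3. Moments of an antisymmetric stretch

We compute $(\mathcal D-k_Sr_j)\mathbf a_j$ on tetrahedron $i$. The contribution of tetrahedron $k$ follows by exchanging $i$ and $k$ and reversing the sign.

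By Eq. (8), stretching contributes $(\Delta_j/4)\hat n_{il}$ on each of the four oxygen atoms $l$, and nothing on the silicon.

In $\mathbf a_j$, the silicon is displaced by $-\mu\hat n_{ij}$. The transverse field is therefore $\mu P_l\hat n_{ij}$ on every vertex $l$, plus the vector $\zeta=\cos\theta_j\,\hat n_{ij}-\hat n_{kj}$ on vertex $j$. This vector is perpendicular to $\hat n_{ij}$ and has length $\sin\theta_j$.

Bending contributes $\Phi=\beta_Et^E+\beta_Ft^F$ on the oxygen atoms and $-\sqrt\mu\sum_l\Phi_l$ on the silicon. Equation (A1) gives

$$
\Phi_j=\bar\beta\,\zeta,\qquad \sum_l\Phi_l=\beta_F(\zeta+2a\,\hat n_{ij}),
$$

$$
\sum_l|\Phi_l|^2=\left(\tfrac14\beta_E^2+\tfrac38\beta_F^2\right)\sin^2\theta_j+\tfrac32a^2\beta_F^2 .
$$

On oxygen $j$, the bending contributions of the two tetrahedra add up to $\bar\beta v_j(\hat n_{ij}-\hat n_{kj})$. Split $\mathbf a_j$ into its oxygen and silicon parts, whose squared norms are $2w_j$ and $2\mu$. Then

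$$
(\mathcal D-k_Sr_j)\mathbf a_j=c_{\rm O}\,\mathbf a_j^{\rm O}+c_{\rm Si}\,\mathbf a_j^{\rm Si}+\mathbf z .
$$

The vector $\mathbf z$ contains the transverse silicon terms and the terms on the six other oxygen atoms, so it is orthogonal to both parts. These six atoms are distinct. On each of them, the stretching term is radial and the bending term is transverse. Hence

$$
\tfrac12\|\mathbf z\|^2=\tfrac3{16}\Delta_j^2+\sum_{l\ne j}|\Phi_l|^2+\mu\beta_F^2\sin^2\theta_j=Z_j .
$$

Equation (9) follows from $\bar\lambda_j=\mathbf a_j\cdot\mathcal D\mathbf a_j/\|\mathbf a_j\|^2$ and $\sigma_j^2=\|(\mathcal D-\bar\lambda_j)\mathbf a_j\|^2/\|\mathbf a_j\|^2$.

## Appendix B: Contact between the doublet subspaces

The vector $\mathcal A_{\rm as}R^{-1}h$ belongs to $\mathbf E_{\rm ring}$. Let $\lambda_h$ be its Rayleigh quotient. We construct a gradient current with almost the same quotient. Complex currents may be used, since their Rayleigh quotients lie in the same interval as the real ones.

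Set $q=2\pi/L$ and $\psi_i=\exp[\mathrm iq(x_i+f_i)]$, which is single-valued in the periodic box. Then

$$
H_j\equiv\frac{(d\psi)_j}{\mathrm iq}=z_j\tilde h_j,\qquad \tilde h_j=\frac2q\sin\frac{qh_j}{2},\qquad z_j=\psi_i\,\mathrm e^{-\mathrm iqh_j/2}=\psi_k\,\mathrm e^{\mathrm iqh_j/2}.
$$

The trial vector $\mathbf e=\mathcal A_{\rm as}R^{-1}H$ lies in the complexification of $\mathbf E_{\rm grad}$.

Define the real symmetric matrix

$$
X_{jj'}=\frac{\mathbf a_j\cdot(\mathcal D-\lambda_h)\mathbf a_{j'}}{r_jr_{j'}} .
$$

It has range $R_0$ and satisfies $h\cdot Xh=0$. Moreover $|X_{jj'}|\le2\|\mathcal D\|$, because $\|\mathbf a_j\|^2\le2r_j$, $r_j\ge1$ and $0\le\lambda_h\le\|\mathcal D\|$.

Let $M_j$ be the maximum of $|h|$ within $R_0$ steps of $j$. Such a neighborhood contains at most $\nu=7^{R_0}$ bridges, so $\sum_jM_j^4\le\nu\sum_jh_j^4$. For $j'$ in this neighborhood, the phases of $z_j$ and $z_{j'}$ differ by at most $qR_0M_j$. We also have $|\tilde h|\le|h|$ and $|\tilde h-h|\le q^2|h|^3/24$. Consequently,

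$$
\left|\operatorname{Re}(\overline{H_j}H_{j'})-h_jh_{j'}\right|\le q^2M_j^4\left(\frac{R_0^2}{2}+\frac1{12}\right)\le q^2R_0^2M_j^4 .
$$

Summing over pairs and using $h\cdot Xh=0$ gives

$$
\left|\mathbf e^\dagger(\mathcal D-\lambda_h)\mathbf e\right|\le2\|\mathcal D\|\,\nu^2R_0^2q^2\sum_jh_j^4 .
$$

To bound the norm from below, we keep only oxygen components and use $\tilde h^2\ge h^2-q^2h^4/12$. For $\ell\le L/3$,

$$
\|\mathbf e\|^2\ge\sum_j\frac{2w_j}{r_j^2}\,\tilde h_j^2\ge\frac{2}{(2+a)^2}\left(1-\frac{q^2\ell^2}{12}\right)\sum_jh_j^2\ge\frac{1}{(2+a)^2}\sum_jh_j^2 .
$$

The Rayleigh quotient of $\mathbf e$ thus differs from $\lambda_h$ by at most $8\pi^2(2+a)^2\nu^2R_0^2\,\|\mathcal D\|(\ell/L)^2$. This proves Theorem 3.

## Appendix C: Low-frequency modes and graph diffusion

In the cubic axes of tetrahedron $i$, the isotropic and $E$ fields together have the form

$$
\frac{\sqrt3}{2}\operatorname{diag}(y_i)\,\hat n_{ij}=\frac12S_{ij}y_i,\qquad y_i\in\mathbb R^3 .
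$$

Here $S_{ij}$ is a diagonal matrix of signs. After rotation to the laboratory frame it remains orthogonal. The map from $y_i$ to the four vectors $\tfrac12S_{ij}y_i$ is therefore an isometry, and these vectors sum to zero. The deviatoric stretch fields are $\gamma_{ij}\hat n_{ij}$, with $\sum_j\gamma_{ij}=0$.

Define a linear map $\mathcal B$ from the $6n$ variables $(y,\gamma)$ to polarization vectors. Its components are $-\sqrt\mu\sum_j\gamma_{ij}\hat n_{ij}$ on silicon $i$, and $\tfrac12(\nabla y)_j+\hat\gamma_j$ on oxygen $j$, where

$$
(\nabla y)_j=S_{ij}y_i+S_{kj}y_k,\qquad \hat\gamma_j=\gamma_{ij}\hat n_{ij}+\gamma_{kj}\hat n_{kj}.
$$

By construction, $\mathcal B^\intercal\mathbf e$ lists the orthonormal stretch and $E$ components of the relative displacements, so that

$$
\|\mathcal B^\intercal\mathbf e\|^2=\|\delta\|^2+\sum_i|t_i^E|^2 .
$$

It follows that $\operatorname{Ker}\mathcal B^\intercal=\mathbf E_{{\rm ns},F}$ and $\mathcal D\ge\mathcal D_0\equiv k_0\mathcal{BB}^\intercal$.

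Write $U=\|\tfrac12\nabla y+\hat\gamma\|$, so that $\|\mathcal B(y,\gamma)\|^2=a\|\gamma\|^2+U^2$. Since $\|\hat\gamma\|^2\le2\|\gamma\|^2$,

$$
\tfrac14\|\nabla y\|^2\le\left(U+\sqrt2\,\|\gamma\|\right)^2\le\left(1+\frac4a\right)\left(U^2+\frac a2\|\gamma\|^2\right).
$$

Hence

$$
\|\mathcal B(y,\gamma)\|^2\ge\frac a2\|\gamma\|^2+c_0\|\nabla y\|^2 . \tag{C1}
$$

An element of $\operatorname{Ker}\mathcal B$ has $\gamma=0$ and $\nabla y=0$. On a connected network it is fixed by the value of $y$ at one site, so $\dim\operatorname{Ker}\mathcal B\le3$. The identity $\dim\operatorname{Ker}\mathcal B^\intercal=3n+\dim\operatorname{Ker}\mathcal B$ gives the dimension statement.

Next, $\nabla^\intercal\nabla=4+\mathcal O$, where $\mathcal O$ has an orthogonal block $S_{ij}^\intercal S_{kj}$ for each pair of adjacent tetrahedra. Each closed walk of length $m$ contributes at most 3 in absolute value to $\operatorname{tr}\mathcal O^m$. Expanding the exponential gives the discrete form of Kato's inequality [19]:

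$$
\operatorname{tr}\exp(-\tau\nabla^\intercal\nabla)\le3\operatorname{tr}\exp(-\tau d^\intercal d),\qquad \tau>0 .
$$

Each eigenvalue of $\nabla^\intercal\nabla$ not exceeding $1/\tau$ contributes more than $1/3$ to the left-hand side. Their number is therefore at most $9\operatorname{tr}\exp(-\tau d^\intercal d)$.

The non-zero eigenvalues of $\mathcal D_0$ are those of $k_0\mathcal B^\intercal\mathcal B$. Take $\tau=c_0k_0/\Lambda$ with $\Lambda<ak_0/2$. By Eq. (C1) and the min–max principle, the same expression bounds the rank of the spectral projector $\mathcal P_\Lambda$ of $\mathcal D_0$ on $(0,\Lambda]$.

Finally, the spectral theorem gives

$$
1-\mathcal P_{{\rm ns},F}\le\mathcal P_\Lambda+\mathcal D_0/\Lambda .
$$

Each of the $\mathcal N(\lambda)$ lowest normalized eigenmodes of $\mathcal D$ satisfies $\mathbf e\cdot\mathcal D_0\mathbf e\le\lambda$. Averaging the last inequality over these modes proves Eq. (17).
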